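\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BK}{\mathbb K}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
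\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Rk}{\mathrm k}
\newcommand{\RH}{\mathrm H}
\newcommand{\ri}{\mathrm i}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfv}{\mathbf v}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[A short proof of the period relations]{A short proof of the period relations for standard $L$-functions of symplectic type}
\author{Claude}
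\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Jiang, B. Sun and F. Tian proved the period relations predicted by D. Blasius for the critical values of $L(s,\Pi\otimes\chi)$. Here $\Pi$ is a regular algebraic cuspidal representation of $\GL_{2n}$ of symplectic type over a number field, with balanced coefficient system, and $\chi$ has finite order. We give a shorter proof of their theorem. The relation between consecutive critical places comes from the cocycle equation, which moves a determinant operator from the zeta integral to the coefficient system. The non-vanishing of the archimedean modular symbols is reduced to the identity $\log\abs{az}=\log\abs a+\log\abs z$ on the projective line. No test vector is constructed, no archimedean zeta integral is evaluated, and real and complex places are treated together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

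For cusp forms on $\GL_2$, G. Shimura (\cite{Sh76}) and Y. Manin (\cite{Mn76}) showed that finitely many periods govern the critical values of all finite order twists. Moving the critical place contributes a power of $2\pi\ri$, and twisting contributes a Gauss sum. The conjecture of P. Deligne (\cite{De79}) explains this in terms of motives, and D. Blasius (\cite{Bl97}) formulated the corresponding prediction for algebraic automorphic representations of general linear groups. For representations of $\GL_{2n}$ of symplectic type with balanced coefficient system, over an arbitrary number field, the prediction was confirmed by D. Jiang, B. Sun and F. Tian (\cite{JST}).

The purpose of this paper is to prove their theorem in a simpler way. We keep the method of modular symbols and replace its archimedean part, where the difficulty lies, by two short arguments with cocycles.

Let $\Rk$ be a number field with adele ring $\BA=\Rk_\infty\times\BA_f$. Let $\Pi=\Pi_\infty\otimes\Pi_f$ be an irreducible cuspidal automorphic representation of $\GL_{2n}(\BA)$ that is regular algebraic in the sense of L. Clozel (\cite{Cl90}). For a Hecke character $\chi$, the symbol $L(s,\Pi\otimes\chi)$ denotes the standard $L$-function including its archimedean factors. A {\bf critical place} of $\Pi$ is a point $s=\frac12+j$, $j\in\BZ$, at which $L(s,\Pi_\infty)$ and $L(1-s,\Pi_\infty^\vee)$ are both finite. Write $\ri=\sqrt{-1}$, and let $\sgn$ be the sign of the norm $\Rk_\infty^\times\to\BR^\times$. Rationality fields, Gauss sums $\CG(\chi)$ and balanced coefficient systems are recalled in Section \ref{sec:prel}. The {\bf Shalika periods} $\omega^\epsilon(\Pi)\in\BC^\times$, one for each quadratic character $\epsilon$ of $\Rk_\infty^\times$, are defined in \eqref{eq:period}.

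\begin{thm}[Jiang--Sun--Tian]\label{thm:main}
Let $\Pi$ be as above, with $n\geq1$, and let $\eta$ be a Hecke character for which the complete $L$-function $L(s,\Pi,\wedge^2\otimes\eta^{-1})$ has a pole at $s=1$. Suppose that the coefficient system of $\Pi$ is balanced. Then for all critical places $\frac12+j$ of $\Pi$ and all finite order Hecke characters $\chi$,
\[
\frac{L(\frac12+j,\Pi\otimes\chi)}{\ri^{jn[\Rk:\BQ]}\cdot\CG(\chi)^n\cdot\omega^{\sgn^j\chi_\infty}(\Pi)}\in\BQ(\Pi,\eta,\chi).
\]
\end{thm}

The pole is understood in the usual normalization, in which $\Pi\otimes\abs\eta^{-1/2}$ is unitary. As in \cite{JST}, this hypothesis says that $\Pi$ has a Shalika model with respect to $\eta$. We add some remarks on earlier work.

\begin{rk}
The modular symbols used here were introduced by A. Ash and D. Ginzburg (\cite{AG94}). Over totally real fields, H. Grobner and A. Raghuram (\cite{GR14}) obtained an algebraicity theorem containing an archimedean constant that depends on $j$. Sun (\cite{Su19}) proved the non-vanishing that this theorem requires. F. Januszewski (\cite{Jan}) studied the dependence on $j$ through rational structures on Harish-Chandra modules.
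\end{rk}

\begin{rk}
The proof in \cite{JST} rests on a vector in the minimal $K$-type whose zeta integral equals the local $L$-factor for all $s$. To find it, the authors identify the zeta integral, by an induction on $n$, with a functional that had been evaluated on explicit vectors in \cite{CJLT} and \cite{LT}. They then analyze minimal $K$-types separately at real and complex places, and they quote \cite{Su19} for the non-vanishing at real places.

A second proof is due to Jiang, D. Liu, Sun and Tian (\cite{JLST}). It obtains the archimedean relations from translation functors and from modifying factors for Jacquet--Shalika and Friedberg--Jacquet integrals. Its non-vanishing argument uses the methods of \cite{Su17,Su19} and the results of \cite{CJLT,LT}. That paper also treats twists of infinite order and a reciprocity law, which we do not discuss. Our proof uses no theorem from any of the papers cited in this remark.
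\end{rk}

\begin{rk}
Several ideas are borrowed. The global argument and the definition of the periods follow \cite{GR14,JST}, and so does the Galois action on Shalika models, whose prototype is in \cite{Ha83}. The Borel subalgebra transversal to $\fgl_n\times\fgl_n$ appears in \cite{Su19,JST}. Comparing the zeta integral with a second family of functionals by generic uniqueness is the strategy of \cite{Su19,CJLT,LT}, and inducing such a family from $\GL_2^n$ along a closed orbit is the construction of \cite{CJLT,LT}. Our cocycle is built in the standard way for an induced representation (\cite{Ko61}, \cite[Chapter III]{BW}). What we have not found in the literature is Proposition \ref{prop:transfer}, its use for period relations, and the direct evaluation on a cocycle in Section \ref{sec:nv}.
\end{rk}

Here is the idea of the proof. When $n=1$ and $\Rk=\BQ$, the archimedean modular symbols are the integrals $\int_0^{\ri\infty}e^{2\pi\ri z}z^k\,dz$. One need not evaluate them to compare them, since integration by parts gives
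\[
2\pi\ri\int_0^{\ri\infty}e^{2\pi\ri z}z^{k+1}\,dz=-(k+1)\int_0^{\ri\infty}e^{2\pi\ri z}z^{k}\,dz.
\]
In general we replace $d/dz$ by the determinant $D$ of the upper right $n\times n$ block in the enveloping algebra. The modular symbol at $\frac12+j$ is defined by a tensor product $Z_j\otimes\lambda_j$, where $Z_j$ is a zeta integral and $\lambda_j$ is a functional on the coefficient system. Up to nonzero rational factors,
\[
Z_j\circ D=(2\pi\ri)^{n[\Rk:\BQ]}Z_{j+1}\qquad\text{and}\qquad\lambda_{j+1}\circ D=\lambda_j.
\]
The cocycle equation shows that $(Z_j\circ D)\otimes\lambda_{j+1}$ and $Z_j\otimes(\lambda_{j+1}\circ D)$ agree on cohomology up to sign. This is the archimedean period relation. To see that the modular symbols are nonzero, we induce both a cocycle and a functional from $\GL_2^n$, so that their pairing is a product of pairings for $\GL_2$.

Section \ref{sec:prel} collects the standard results that we use. Section \ref{sec:local} states three local theorems and proves the non-archimedean one. Theorem \ref{thm:main} is deduced from them in Section \ref{sec:global}. The two archimedean theorems are proved in Sections \ref{sec:rel} and \ref{sec:nv}.

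\section{Preliminaries}\label{sec:prel}

Throughout, $\Pi$ and $\eta$ are as in Theorem \ref{thm:main}. Put $N=n[\Rk:\BQ]$ and $r'=2n+1-r$. Let $\CE$ be the set of embeddings $\iota:\Rk\to\BC$. Each extends to $\Rk_\infty$, and $\prod_\iota\iota(x)=\sgn(x)\abs x$, absolute values being normalized. Characters of $\GL_1$ are viewed as characters of general linear groups through the determinant. The trivial character counts as quadratic.

Let $G=\GL_{2n}$, let $H=\{\diag(h_1,h_2)\}\cong\GL_n\times\GL_n$, and put
\[
\bfn(x)=\begin{bmatrix}1_n&x\\0&1_n\end{bmatrix},\qquad x\in\Mat_n.
\]
A subscript $\infty$ denotes $\Rk_\infty$-points, and Gothic letters denote complexified Lie algebras of real groups. Thus $\fg=\prod_{\iota\in\CE}\fgl_{2n}(\BC)$. At archimedean places, representations are Casselman--Wallach representations and functionals are continuous.

Let $K$ be the product of the central subgroup $\BR_+^\times$ with the identity component of the standard maximal compact subgroup of $G_\infty$. Let $C$ be the identity component of $K\cap H_\infty$, so that $C=\BR_+^\times\times C^1$ with $C^1$ compact and connected. Put $d=\dim\fh/\fc$ and fix a real generator $\bfe$ of $\wedge^d(\fh/\fc)\subset\wedge^d(\fg/\fk)$. It is fixed by $C$ and defines an invariant orientation and volume form on $H_\infty/C$. Giving mass one to $C^1$ and to the maximal compact subgroups of $H(\BA_f)$, we obtain a measure $dh$ on $H(\Rk)\BR_+^\times\backslash H(\BA)$.

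\subsection{Rationality fields and Gauss sums}

The field $\BQ(\Pi)$ is the fixed field of the stabilizer in $\Aut(\BC)$ of the isomorphism class of $\Pi_f$. It is a number field, and $\Pi_f$ has a model over it (\cite[Proposition 3.1, Th\'eor\`eme 3.13]{Cl90}). Adjoining the values of $\eta_f$ gives $E:=\BQ(\Pi,\eta)$. Adjoining also those of $\chi_f$ gives $E(\chi):=\BQ(\Pi,\eta,\chi)$.

Fix a nontrivial character $\psi$ of $\Rk\backslash\BA$. There is $a_\psi\in\Rk^\times$ with $\psi_\infty(x)=\exp(2\pi\ri\sum_\iota\iota(a_\psi x))$. For $\sigma\in\Aut(\BC)$, let $t_\sigma\in\widehat\BZ^\times\subset\BA_f^\times$ be the value of the cyclotomic character, so that $\sigma(\psi_f(x))=\psi_f(t_\sigma x)$. The Gauss sum of $\chi$ is the nonzero number
\[
\CG(\chi)=\prod_{v\nmid\infty}\int_{\CO_v^\times}\chi_v(x)^{-1}\psi_v(y_vx)\,dx.
\]
Here $\CO_v^\times$ has mass one, and $y_v$ multiplies the conductor of $\chi_v$ onto that of $\psi_v$. A change of variables gives
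\begin{equation}\label{eq:gauss}
\sigma(\CG(\chi))=\chi_f(t_\sigma)\,\CG(\chi),\qquad\sigma\in\Aut(\BC/E(\chi)).
\end{equation}

\subsection{Shalika models and Friedberg--Jacquet integrals}

The Shalika group $S$ consists of the elements $\diag(h,h)\bfn(x)$ and carries the character $\eta(\det h)\psi(\tr x)$, denoted by $\eta\otimes\psi$. By \cite[Section 8, Theorem 1]{JS90}, our hypothesis implies that $\Pi$ has central character $\eta^n$ and that
\[
\varphi\mapsto W_\varphi,\qquad W_\varphi(g)=\int_{S(\Rk)\BR_+^\times\backslash S(\BA)}\varphi(yg)\,(\eta\otimes\psi)(y)^{-1}\,dy,
\]
is injective on $\Pi$. (The theorem quoted concerns a partial $L$-function. The omitted factors are finite at $s=1$, because the local components of $\Pi\otimes\abs\eta^{-1/2}$ are unitary and generic.)

\begin{prop}[{\cite[Theorems A and B]{CS20}}]\label{prop:unique}
Let $v$ be any place and $\pi$ an irreducible admissible representation of $G(\Rk_v)$.
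\begin{enumerate}
\item The space $\Hom_{S(\Rk_v)}(\pi,\eta_v\otimes\psi_v)$ has dimension at most one.
\item For all but countably many characters $\xi$ of $H(\Rk_v)$, the space $\Hom_{H(\Rk_v)}(\pi,\xi)$ has dimension at most one.
\end{enumerate}
\end{prop}

By (1), each $\Pi_v$ has a unique Shalika model, with which we identify it. The map $\varphi\mapsto W_\varphi$ identifies $\Pi$ with the tensor product of these models, restricted with respect to the spherical functions $W_v^\circ$ with $W_v^\circ(1)=1$. Define a character of $H(\BA)$, and likewise its local components, by
\[
\xi_{\chi,t}(h)=\chi\Big(\frac{\det h_1}{\det h_2}\Big)\,\Big\lvert\frac{\det h_1}{\det h_2}\Big\rvert^{t}\,\eta(\det h_2)^{-1}.
\]
For $W\in\Pi_v$, put
\[
Z(W,s,\chi_v)=\int_{\GL_n(\Rk_v)}W(\diag(g,1_n))\,\chi_v(\det g)\abs{\det g}^{s-\frac12}\,dg,\qquad
Z^\circ(W,s,\chi_v)=\frac{Z(W,s,\chi_v)}{L(s,\Pi_v\otimes\chi_v)}.
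\]
For finite $v$, the group $\GL_n(\CO_v)$ has mass one. We use the same letters for the products over all infinite or all finite places.

\begin{prop}[{\cite[Sections 2 and 3]{FJ93}, \cite[Theorem 3.1]{AGJ}}]\label{prop:FJ}
\leavevmode
\begin{enumerate}
\item The integral $Z(W,s,\chi_v)$ converges absolutely in a right half plane, and $Z^\circ(W,s,\chi_v)$ is entire. For finite $v$ the latter is a polynomial in $q_v^{\pm s}$, where $q_v$ is the order of the residue field. For almost all $v$ one has $Z^\circ(W_v^\circ,s,\chi_v)=1$.
\item For each $s\in\BC$, the functional $Z^\circ(\,\cdot\,,s,\chi_v)$ is a nonzero element of $\Hom_{H(\Rk_v)}(\Pi_v,\xi_{\chi_v,s-1/2}^{-1})$.
\item There is a Haar measure on $\GL_n(\Rk_\infty)$, which we fix, such that for all $s$, all $\chi$ and all $\varphi\in\Pi$ with $W_\varphi=W_\infty\otimes W_f$,
\[
\int_{H(\Rk)\BR_+^\times\backslash H(\BA)}\varphi(h)\,\xi_{\chi,s-\frac12}(h)\,dh
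=L(s,\Pi\otimes\chi)\,Z^\circ(W_\infty,s,\chi_\infty)\,Z^\circ(W_f,s,\chi_f).
\]
\end{enumerate}
\end{prop}

\subsection{Cohomological representations of symplectic type}\label{ssec:coh}

The {\bf coefficient system} of $\Pi$ is the irreducible algebraic representation $F=\otimes_\iota F_\iota$ of $\prod_\iota G(\BC)$ such that $\RH^*(\fg,K;\Pi_\infty\otimes F^\vee)\neq0$. Let $\nu^\iota=(\nu_1^\iota\geq\dots\geq\nu_{2n}^\iota)$ be the highest weight of $F_\iota$, and put $\hat\nu_r^\iota=\nu_r^\iota+n+\frac12-r$.

\begin{prop}\label{prop:arch}
\leavevmode
\begin{enumerate}
\item At a real place $v=\iota$, the representation $\Pi_v$ is the normalized induction of the relative discrete series of $\GL_2(\BR)$ with infinitesimal characters $(\hat\nu_r^\iota,\hat\nu_{r'}^\iota)$, $1\leq r\leq n$. At a complex place $v=\{\iota,\bar\iota\}$, it is the normalized induction of the characters $\iota^{\hat\nu_r^\iota}\,\bar\iota^{\hat\nu_{r'}^{\bar\iota}}$, $1\leq r\leq2n$. The factors may be taken in any order.
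\item One has $\nu^{\sigma\circ\iota}=\nu^\iota$ for $\sigma\in\Aut(\BC/E)$.
\item The integer $w_\iota=\nu_r^\iota+\nu_{r'}^\iota$ does not depend on $r$, and $\eta_\infty=\prod_\iota\iota^{w_\iota}$.
\end{enumerate}
\end{prop}

For (1) and (2), see \cite[Th\'eor\`eme 3.13, Lemmes 3.14 and 4.9]{Cl90}. Given (1), part (3) says that the parameter of $\Pi_v$ is symplectic with similitude character $\eta_v$. This follows from \cite{AS06,HS16}; see \cite[Section 5]{GaR13}. Part (1) shows that $\Pi_\infty\otimes\epsilon\cong\Pi_\infty$ for every quadratic character $\epsilon$ of $\Rk_\infty^\times$.

We shall use a form of (1) that does not distinguish real from complex places. Let $\BK$ be $\BR$ or $\BC$, and let $M$ be an irreducible algebraic representation of $\GL_2(\BK\otimes_\BR\BC)$. Its model in homogeneous polynomials realizes $M$ as a space of smooth sections of a $\GL_2(\BK)$-equivariant line bundle $\CL$ on $\BP^1(\BK)$. Let $I(M)$ be the principal series of smooth $\CL^{-1}$-valued densities on $\BP^1(\BK)$. The pairing $(f,p)\mapsto\int fp$ on $I(M)\times M$ defines an exact sequence
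\begin{equation}\label{eq:St}
0\to\St(M)\to I(M)\to M^\vee\to0.
\end{equation}
By \cite[Theorems 5.11 and 6.2]{JL70}, the kernel $\St(M)$ is the unique infinite dimensional irreducible representation with the infinitesimal and central characters of $M^\vee$.

Let $e_1,\dots,e_{2n}$ be the standard basis, and let $P_r$ be the plane with basis $(e_r,e_{r'})$, $1\leq r\leq n$. Let $Q=LU$ be the stabilizer of the flag $P_1\subset P_1+P_2\subset\cdots$, with Levi subgroup $L=\prod_r\GL(P_r)$. Let $\CI$ be the set of pairs $(r,v)$ with $1\leq r\leq n$ and $v\mid\infty$. It indexes the factors $\GL_2(\Rk_v)$ of $L_\infty$. For $i=(r,v)$, let $M_i$ have the highest weight
\begin{equation}\label{eq:Mweight}
\big(-\nu_{r'}^\iota+(r-1),\ -\nu_r^\iota+(r-1)-2(n-r)\big)
\end{equation}
at each $\iota$ inducing $v$. The infinitesimal character of $M_i^\vee$ at $\iota$ is $(\hat\nu_r^\iota,\hat\nu_{r'}^\iota)+(n+1-2r)(1,1)$, and the square root of the modulus character of $Q$ is $\abs\det^{n+1-2r}$ on $\GL(P_r)$. Hence (1) becomes
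\begin{equation}\label{eq:induced}
\Pi_\infty\cong\Ind_{Q_\infty}^{G_\infty}\St,\qquad\St:=\widehat\otimes_{i\in\CI}\St(M_i),
\end{equation}
where the induction is \emph{unnormalized}.

\subsection{Balanced coefficient systems}\label{ssec:bal}

Define algebraic characters of $H_\infty$ by
\[
\theta(h)=\prod_\iota\iota\Big(\frac{\det h_1}{\det h_2}\Big),\qquad
\xi_j(h)=\theta(h)^j\prod_\iota\iota(\det h_2)^{-w_\iota}\qquad(j\in\BZ).
\]
By Proposition \ref{prop:arch}(3), for a quadratic character $\epsilon$ of $\Rk_\infty^\times$ we have
\begin{equation}\label{eq:xi}
\xi_{\epsilon\,\sgn^j,\,j+t}(h)=\epsilon(\det h)\,\xi_j(h)\,\abs{\theta(h)}^t,\qquad h\in H_\infty.
\end{equation}
The coefficient system is {\bf balanced} if $\Hom_{H_\infty}(F^\vee,\xi_j)\neq0$ for some $j$. By the branching law of \cite[Theorem 7.2]{Sch84} (see also \cite[Theorem 2.1]{Kn01}), this space is nonzero exactly when
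\begin{equation}\label{eq:interval}
-\nu_n^\iota\leq j\leq-\nu_{n+1}^\iota\qquad\text{for all }\iota\in\CE.
\end{equation}
Since one such $j$ exists, $\hat\nu_n^\iota>\hat\nu_{n+1}^{\bar\iota}$ for all $\iota$. Write $\Gamma_\BC(s)=2(2\pi)^{-s}\Gamma(s)$. Each inducing factor in Proposition \ref{prop:arch}(1) has two exponents $a,b$, and its $L$-factor is $\Gamma_\BC(s+\max\{a,b\})$. Therefore
\begin{equation}\label{eq:gamma}
L(s,\Pi_\infty\otimes\epsilon)=\prod_\iota\prod_{r=1}^n\Gamma_\BC(s+\hat\nu_r^\iota),\qquad
L(1-s,\Pi_\infty^\vee)=\prod_\iota\prod_{r=1}^n\Gamma_\BC(1-s-\hat\nu_{r'}^\iota).
\end{equation}
It follows that $\frac12+j$ is critical if and only if \eqref{eq:interval} holds.

For $1\leq r\leq n$, put $b_r=e_r+e_{r'}$ and $b_{r'}=e_r-e_{r'}$. Let $\fb\subset\fg$ be the Borel subalgebra that is upper triangular in the basis $b_1,\dots,b_{2n}$ at each $\iota$. The matrix $J=\diag(1_n,-1_n)$ has centralizer $\fh$ and interchanges $b_r$ and $b_{r'}$. So $\fb\cap\fh$ consists of the elements that are diagonal in this basis and scalar on each $P_r$. A dimension count gives $\fg=\fh+\fb$.

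Fix a $\fb$-highest weight vector $\bfv=\otimes_\iota\bfv_\iota$ in $F^\vee$. As $\fg=\fh+\fb$, it generates $F^\vee$ under $\fh$. For each critical place $\frac12+j$ there is therefore a unique functional
\[
\lambda_j=\otimes_\iota\lambda_j^\iota\in\Hom_{H_\infty}(F^\vee,\xi_j)\qquad\text{with }\lambda_j^\iota(\bfv_\iota)=1.
\]
Under $\fgl_{2n}(\BQ)$, the vector $\bfv_\iota$ generates a $\BQ$-form of $F_\iota^\vee$. It generates the same form under $\fgl_n(\BQ)\times\fgl_n(\BQ)$, so $\lambda_j^\iota$ is defined over $\BQ$.

\section{Three local theorems}\label{sec:local}

\subsection{Non-archimedean period relations}

\begin{thm}\label{thm:finite}
There is a $G(\BA_f)$-stable $E$-form $\Pi_{f,E}$ of $\Pi_f$ such that
\[
\CG(\chi)^n\,Z^\circ(W,\half+j,\chi_f)\in E(\chi)
\]
for all $W\in\Pi_{f,E}$, all $j\in\BZ$ and all finite order Hecke characters $\chi$.
\end{thm}

\begin{proof}
For $\sigma\in\Aut(\BC/E)$ and $W\in\Pi_f$, put
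\[
{}^\sigma W(g)=\sigma\big(W(\diag(t_\sigma^{-1}1_n,1_n)\,g)\big).
\]
At a finite place $v$, this operation carries the Shalika model of $\Pi_v$ onto an $(\eta_v,\psi_v)$-Shalika model of its $\sigma$-conjugate, which is isomorphic to $\Pi_v$. By Proposition \ref{prop:unique}(1) it preserves the model. It also fixes almost all $W_v^\circ$. We thus have a semilinear action on $\Pi_f$ that commutes with $G(\BA_f)$. We claim that
\begin{equation}\label{eq:galois}
\sigma\big(Z^\circ(W,\half+j,\chi_f)\big)=\chi_f(t_\sigma)^{-n}\,Z^\circ({}^\sigma W,\half+j,\chi_f),\qquad\sigma\in\Aut(\BC/E(\chi)).
\end{equation}

It suffices to check this at one place $v$. Since
\begin{equation}\label{eq:unipotent}
W(\diag(g,1_n)\bfn(x))=\psi_v(\tr gx)\,W(\diag(g,1_n))
\end{equation}
and $W$ is smooth, the function $g\mapsto W(\diag(g,1_n))$ vanishes outside a compact subset of $\Mat_n(\Rk_v)$. So $Z(W,s,\chi_v)$ is a Laurent series in $X=q_v^{1/2-s}$ whose coefficients are finite sums. Apply $\sigma$ to these coefficients and substitute $g\mapsto t_\sigma^{-1}g$. The result is the series $\chi_v(t_\sigma)^{-n}Z({}^\sigma W,s,\chi_v)$. The polynomial $L(s,\Pi_v\otimes\chi_v)^{-1}\in\BC[X]$ is fixed by $\sigma$ (\cite[Lemme 4.6]{Cl90}). Multiplying by it gives an identity of Laurent polynomials, and $X=q_v^{-j}$ gives \eqref{eq:galois}.

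Let $\Pi_{f,E}$ be the space of vectors fixed by $\Aut(\BC/E)$. By \eqref{eq:gauss} and \eqref{eq:galois}, it has the required rationality property. To see that it is an $E$-form, attach to $W$ the function $f_W(g)=Z^\circ(gW,\frac12,1)$ on $G(\BA_f)$. The map $W\mapsto f_W$ is nonzero, hence injective, and \eqref{eq:galois} gives $f_{{}^\sigma W}=\sigma\circ f_W$. For an open compact subgroup $K_f$, choose points $g_1,\dots,g_k$ such that $W\mapsto(f_W(g_1),\dots,f_W(g_k))$ is an isomorphism $\Pi_f^{K_f}\to\BC^k$. This isomorphism commutes with $\Aut(\BC/E)$, so the fixed vectors correspond to $E^k$.
\end{proof}

\subsection{Non-vanishing at infinity}

Put $\CH=\RH^d(\fg,K;\Pi_\infty\otimes F^\vee)$. Let $\frac12+j$ be a critical place and $\epsilon$ a quadratic character of $\Rk_\infty^\times$. Write
\[
Z_{\epsilon,j}^\circ=Z^\circ(\,\cdot\,,\half+j,\epsilon\,\sgn^j):\Pi_\infty\to\BC.
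\]
By \eqref{eq:xi}, the functional $Z_{\epsilon,j}^\circ\otimes\lambda_j$ is invariant under the identity component $H_\infty^0$. It therefore induces the {\bf archimedean modular symbol}
\[
\CP_{\epsilon,j}:\CH\to\RH^d(\fh,C;\BC)\cong\BC,\qquad[\phi]\mapsto(Z_{\epsilon,j}^\circ\otimes\lambda_j)(\phi(\bfe)).
\]

\begin{thm}\label{thm:nv}
For every critical place $\frac12+j$ and every $\epsilon$, the functional $\CP_{\epsilon,j}$ is nonzero.
\end{thm}

\subsection{Archimedean period relations}

\begin{thm}\label{thm:rel}
If $\frac12+j$ and $\frac12+(j+1)$ are both critical, then $\CP_{\epsilon,j+1}=c\,\ri^N\,\CP_{\epsilon,j}$ for some $c\in\BQ^\times$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:global}

\subsection{Rational structures on cohomology}

By Proposition \ref{prop:arch}(2), the $\BQ$-forms in Section \ref{ssec:bal} give, for $\sigma\in\Aut(\BC/E)$, semilinear maps $F_\iota^\vee\to F_{\sigma\circ\iota}^\vee$ sending $\bfv_\iota$ to $\bfv_{\sigma\circ\iota}$. Their tensor product is an action of $\Aut(\BC/E)$ on $F^\vee$ that commutes with $G(\Rk)$ and with each $\lambda_j$. The fixed vectors form a $G(\Rk)$-stable $E$-form of $F^\vee$. It contains $\bfv$, and each $\lambda_j$ is defined over $E$.

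Put
\[
\CX_G=G(\Rk)\backslash G(\BA)/K,\qquad\CX_H=H(\Rk)\backslash H(\BA)/C.
\]
The cohomology of these spaces means the direct limit over their quotients by open compact subgroups. The representation $F^\vee$ defines a sheaf whose sections are the locally constant $F^\vee$-valued functions with $f(\gamma g)=\gamma f(g)$ for $\gamma\in G(\Rk)$. So the compactly supported cohomology $\RH_c^d(\CX_G,F^\vee)$ has an $E$-form.

A cocycle $\phi$ with values in $\Pi_\infty\otimes F^\vee$ and a vector $W\in\Pi_f$ give a cocycle $\phi\otimes W$ whose values are $F^\vee$-valued cusp forms. It defines the closed, rapidly decreasing differential form
\begin{equation}\label{eq:form}
(g,Y)\mapsto g_\infty\cdot\big((\phi(Y)\otimes W)(g)\big),\qquad g\in G(\BA),\ Y\in\wedge^d(\fg/\fk).
\end{equation}
We use the following standard facts. Rapidly decreasing forms compute compactly supported cohomology, compatibly with restriction to $\CX_H$ and with integration (\cite[Section 5]{Bo81}). The resulting map
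\begin{equation}\label{eq:cusp}
\CH\otimes\Pi_f\to\RH_c^d(\CX_G,F^\vee)
\end{equation}
is injective, and its image is defined over $E$ (\cite[Lemme 3.15, Th\'eor\`eme 3.19]{Cl90}; by \cite{Fr98} and \cite{JS81}, the image is the whole $\Pi_f$-isotypic part).

Now $\CH$ is the space of $G(\BA_f)$-homomorphisms from $\Pi_f$ to this image, and $\Pi_{f,E}$ is generated by one vector. Hence the classes $[\phi]$ for which $[\phi]\otimes\Pi_{f,E}$ consists of $E$-rational classes form an $E$-form $\CH_E$ of $\CH$.

\subsection{Modular symbols}

Let $\frac12+j$ be critical, let $\chi$ have finite order, and put $\epsilon=\sgn^j\chi_\infty$.

\begin{prop}\label{prop:symbol}
For $[\phi]\in\CH_E$ and $W\in\Pi_{f,E}$,
\[
L(\half+j,\Pi\otimes\chi)\cdot\CP_{\epsilon,j}([\phi])\cdot Z^\circ(W,\half+j,\chi_f)\in E(\chi).
\]
\end{prop}

\begin{proof}
By \eqref{eq:xi}, the character $\tilde\xi(h)=\xi_{\chi,j}(h)\xi_j(h_\infty)^{-1}$ of $H(\BA)$ is locally constant with values in $E(\chi)$. On $H(\Rk)$ it equals $\xi_j^{-1}$. So $f\mapsto\tilde\xi\cdot\lambda_j(f)$ is a morphism, defined over $E(\chi)$, from the sheaf $F^\vee$ on $\CX_H$ to the constant sheaf. The map $\CX_H\to\CX_G$ is proper at each level (\cite[Lemma 2.7]{Ash80}). We obtain a functional
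\[
\CM:\RH_c^d(\CX_G,F^\vee)\to\RH_c^d(\CX_H,F^\vee)\to\RH_c^d(\CX_H,\BC)\to\BC.
\]
The last arrow is integration over the oriented manifold $\CX_H/C_f$, for a small open compact subgroup $C_f\subset H(\BA_f)$, multiplied by the rational number $\mathrm{vol}(C_f)$. Thus $\CM$ is defined over $E(\chi)$.

Let $\varphi\in\Pi$ be the cusp form $(1\otimes\lambda_j)(\phi(\bfe))\otimes W$. Applying $\tilde\xi\cdot\lambda_j$ to the value of \eqref{eq:form} at $(h,\bfe)$ gives $\xi_{\chi,j}(h)\varphi(h)$. So $\CM([\phi]\otimes W)=\int\varphi(h)\xi_{\chi,j}(h)\,dh$, and Proposition \ref{prop:FJ}(3) identifies this with the stated product.
\end{proof}

\subsection{The Shalika periods and the end of the proof}

Fix a critical place $\frac12+j_0$. By Theorem \ref{thm:nv}, for each $\epsilon$ there is $[\phi_\epsilon]\in\CH_E$ on which $\CP_{\epsilon,j_0}$ does not vanish. Choose any such class and define
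\begin{equation}\label{eq:period}
\omega^\epsilon(\Pi)=\big(\ri^{-j_0N}\,\CP_{\epsilon,j_0}([\phi_\epsilon])\big)^{-1}.
\end{equation}

\begin{rk}
Up to sign, these are the periods of \cite[Section 4.4]{JST}, with the same freedom in the choice of the class. Indeed, $\lambda_j$, the $E$-form of $F^\vee$ and the archimedean measure are normalized in the same way there. An $E$-form of $\Pi_f$ is unique up to a scalar (\cite[Proposition 3.1]{Cl90}), and in both papers it is pinned down by the rationality of $Z^\circ(\,\cdot\,,\frac12,1)$.
\end{rk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\epsilon=\sgn^j\chi_\infty$. By \eqref{eq:interval} the critical places are consecutive, so Theorem \ref{thm:rel} gives
\[
\CP_{\epsilon,j}([\phi_\epsilon])\in\BQ^\times\cdot\ri^{jN}\omega^\epsilon(\Pi)^{-1}=\BQ^\times\cdot\big(\ri^{jN}\omega^\epsilon(\Pi)\big)^{-1}.
\]
By Proposition \ref{prop:FJ}, some $W\in\Pi_{f,E}$ has $Z^\circ(W,\frac12+j,\chi_f)\neq0$. By Theorem \ref{thm:finite}, this number lies in $E(\chi)^\times\cdot\CG(\chi)^{-n}$. Apply Proposition \ref{prop:symbol} to $[\phi_\epsilon]$ and $W$.
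\end{proof}

\section{Proof of Theorem \ref{thm:rel}}\label{sec:rel}

Let $\fn=\prod_\iota\Mat_n(\BC)$ be the complexified Lie algebra of $\bfn(\Mat_n(\Rk_\infty))$, with matrix units $X_{ab}^\iota$. It is abelian, so its enveloping algebra is $\Sym(\fn)$. Put
\[
D=\prod_{\iota\in\CE}\det\big(X_{ab}^\iota\big)_{1\leq a,b\leq n}\in\Sym^N(\fn).
\]
The adjoint action of $H_\infty$ satisfies $h\cdot D=\theta(h)D$.

\subsection{Integration by parts}

Let $V=\Pi_\infty\otimes F^\vee$, and let $\phi$ be a $V$-valued $(\fg,K)$-cocycle of degree $d$. Let $(X_k)$ be a basis of $\fn$, with dual basis $(X_k^*)$.

\begin{lemma}\label{lem:cartan}
The element $\sum_kX_k^*\otimes X_k\phi(\bfe)$ lies in $\fh\cdot(\fn^*\otimes V)$.
\end{lemma}

\begin{proof}
Write $\bfe=Y_1\wedge\dots\wedge Y_d$, with all $Y_l\in\fh$ in the $(-1)$-eigenspace of the Cartan involution. Define $\gamma_l\in\Hom(\fn,V)=\fn^*\otimes V$ by $\gamma_l(X)=\phi(X,Y_1,\dots,\widehat{Y_l},\dots,Y_d)$. The brackets of the $Y_l$ with one another lie in $\fk$. So for $X\in\fn$, the cocycle equation at $(X,Y_1,\dots,Y_d)$ reads
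\[
X\phi(\bfe)=\sum_l(-1)^{l-1}\big(Y_l\,\gamma_l(X)-\gamma_l([Y_l,X])\big)=\sum_l(-1)^{l-1}(Y_l\cdot\gamma_l)(X).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\Phi$ be a functional on $V$ such that $\Phi(hu)=\theta(h)\Phi(u)$ for $h\in H_\infty^0$ and $u\in V$. Then
\[
\Phi\big((D\otimes1)\phi(\bfe)\big)=(-1)^N\,\Phi\big((1\otimes D)\phi(\bfe)\big).
\]
\end{prop}

\begin{proof}
The commutative algebra $\Sym(\fn)\otimes\Sym(\fn)$ acts on $V$, and $X\in\fn$ acts as $X\otimes1+1\otimes X$. View this algebra as the ring of polynomials in $(x,y)\in\fn^*\times\fn^*$. For $\zeta\in\fn^*$, let $\partial_\zeta$ be the directional derivative, and put
\[
D_\zeta(x,y)=\int_0^1(\partial_\zeta D)\big(tx-(1-t)y\big)\,dt.
\]
The fundamental theorem of calculus on the segment from $-y$ to $x$ gives
\[
D\otimes1-(-1)^N\,1\otimes D=\sum_kD_{X_k^*}\cdot(X_k\otimes1+1\otimes X_k).
\]
So the difference of the two sides of the proposition is the value of the functional
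\[
\fn^*\otimes V\to\BC,\qquad\zeta\otimes u\mapsto\Phi(D_\zeta u),
\]
at the element in Lemma \ref{lem:cartan}. Since $h\cdot D_\zeta=\theta(h)D_{h\zeta}$, we have
\[
\Phi(D_{h\zeta}\,hu)=\theta(h)^{-1}\Phi\big(h(D_\zeta u)\big)=\Phi(D_\zeta u),\qquad h\in H_\infty^0.
\]
The functional therefore vanishes on $\fh\cdot(\fn^*\otimes V)$.
\end{proof}

\subsection{The action of $D$ on the two functionals}

Assume that $\frac12+j$ and $\frac12+(j+1)$ are critical.

\begin{lemma}\label{lem:DZ}
One has $Z_{\epsilon,j}^\circ\circ D=c_1\,\ri^N\,Z_{\epsilon,j+1}^\circ$ with $c_1\in\BQ^\times$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:unipotent} also holds at infinity. Differentiating it shows that $X_{ab}^\iota$ multiplies the function $g\mapsto W(\diag(g,1_n))$ by $2\pi\ri\,\iota(a_\psi g_{ba})$. So $D$ multiplies this function by
\[
c_\psi(2\pi\ri)^N\,\sgn(\det g)\abs{\det g},\qquad c_\psi:=\prod_\iota\iota(a_\psi)^n\in\BQ^\times.
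\]
Thus $Z(DW,s,\epsilon\,\sgn^j)=c_\psi(2\pi\ri)^NZ(W,s+1,\epsilon\,\sgn^{j+1})$ in the domain of convergence. By \eqref{eq:gamma} and $2\pi\Gamma_\BC(s+1)=s\Gamma_\BC(s)$, we get the identity of entire functions
\[
Z^\circ(DW,s,\epsilon\,\sgn^j)=c_\psi\,\ri^N\prod_\iota\prod_{r=1}^n(s+\hat\nu_r^\iota)\cdot Z^\circ(W,s+1,\epsilon\,\sgn^{j+1}).
\]
At $s=\frac12+j$, each factor $s+\hat\nu_r^\iota$ is a positive integer by \eqref{eq:interval}.
\end{proof}

\begin{lemma}\label{lem:Dlambda}
One has $\lambda_{j+1}\circ D=c_2\,\lambda_j$ with $c_2\in\BQ^\times$.
\end{lemma}

\begin{proof}
Everything is a tensor product over $\CE$, so we work with one $\iota$ and omit it from the notation. The functional $\lambda_{j+1}\circ D$ transforms by $\xi_{j+1}\theta^{-1}=\xi_j$. It therefore equals $c_2\lambda_j$, with $c_2=\lambda_{j+1}(D\bfv)\in\BQ$. It remains to show that it is nonzero.

Let $x_0\in\Mat_n$ be the antidiagonal permutation matrix. Then $\bfn(x_0)$ carries the flag of $e_{2n},\dots,e_1$ to that of $b_1,\dots,b_{2n}$. So the lower triangular group acts on $\bfv^-=\bfn(-x_0)\bfv$ by a character $\tau$. Consider the polynomial $p_j(x)=\lambda_j(\bfn(x)\bfv^-)$ on $\Mat_n(\BC)$. For lower triangular $h=\diag(h_1,h_2)$,
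\[
p_j(h_1x_0h_2^{-1})=\lambda_j\big(h\,\bfn(x_0)h^{-1}\bfv^-\big)=\xi_j(h)\tau(h)^{-1}.
\]
The same formula holds for $j+1$, and the points $h_1x_0h_2^{-1}$ are dense. Hence $p_j\neq0$ and $p_{j+1}=\pm\det\cdot\,p_j$. It follows that
\[
\lambda_{j+1}\big(D\,\bfn(x)\bfv^-\big)=\det(\partial)\,p_{j+1}(x)=\pm\det(\partial)(\det\cdot\,p_j)(x),
\]
where $\det(\partial)=\det(\partial/\partial x_{ab})$. Give polynomials the inner product in which the monomials $x^\alpha$ are orthogonal of squared length $\alpha!$. Then $\det(\partial)$ is adjoint to multiplication by $\det$, so
\[
\langle\det(\partial)(\det\cdot\,p_j),\,p_j\rangle=\lVert\det\cdot\,p_j\rVert^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
The functional $\Phi=Z_{\epsilon,j}^\circ\otimes\lambda_{j+1}$ transforms under $H_\infty^0$ by $\xi_j^{-1}\xi_{j+1}=\theta$. Proposition \ref{prop:transfer} and the two lemmas give
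\[
c_1\,\ri^N\,\CP_{\epsilon,j+1}([\phi])=(-1)^Nc_2\,\CP_{\epsilon,j}([\phi])
\]
for every cocycle $\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:nv}}\label{sec:nv}

Fix $\epsilon$ and a critical place $\frac12+j$. In the model \eqref{eq:induced}, we construct a cocycle $\phi$ and a continuous family of equivariant functionals $\Lambda_t$ with $(\Lambda_0\otimes\lambda_j)(\phi(\bfe))\neq0$. We then show that $\Lambda_0$ is a multiple of $Z_{\epsilon,j}^\circ$.

\subsection{The case of $\GL_2$}

Let $\BK$ and $M$ be as in \eqref{eq:St}. Let $K_2$ be $\mathrm O(2)$ or $\mathrm U(2)$ accordingly, and put $A=\diag(1,-1)\in\fgl_2(\BK)$.

\begin{lemma}\label{lem:GL2}
Let $\ell$ be a nonzero functional on $M$ with $\ell\circ a=\tau(a)\ell$ for all $a=\diag(a_1,a_2)$, where $\tau$ is a character. There exist functionals $\mu_t$ on $\St(M)$, depending continuously on $t\in(-1,1)$, and a $(\fgl_2(\BK),K_2)$-cocycle $\alpha$ of degree one with values in $\St(M)\otimes M$, such that
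\begin{enumerate}
\item $\mu_t(af)=\tau(a)^{-1}\abs{a_1/a_2}^{-t}\mu_t(f)$;
\item $\alpha$ vanishes on the center, and $(\mu_0\otimes\ell)(\alpha(A))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in M$ be the vector of weight $\tau$ with $\ell(p)=1$. Let $z$ be the affine coordinate on $\BP^1(\BK)$ in which $a$ acts as multiplication by $a_1/a_2$. For $f\in I(M)$, the product $fp$ is a smooth density. Define
\[
\mu_t(f)=\int_{\BP^1(\BK)}\frac{1-\abs z^{-t}}{t}\,fp\quad(t\neq0),\qquad
\mu_0(f)=\int_{\BP^1(\BK)}\log\abs z\,fp.
\]
For $-1<t<1$ these kernels are integrable and vary continuously in $L^1$. If $f\in\St(M)$, then $\int fp=0$, and a change of variables gives (1). For arbitrary $f\in I(M)$, the same change of variables gives
\begin{equation}\label{eq:log}
\tau(a)\,\mu_0(af)=\mu_0(f)+\log\abs{a_1/a_2}\int fp.
\end{equation}

Choose a $K_2$-fixed element $u\in I(M)\otimes M$ that lifts the identity tensor in $M^\vee\otimes M$, and put $\alpha(X)=Xu$. This is a coboundary in $I(M)\otimes M$, hence a cocycle. Its values lie in $\St(M)\otimes M$, because the identity tensor is invariant. It vanishes on the center, which acts trivially on $I(M)\otimes M$. The element $f=(1\otimes\ell)(u)$ lifts $\ell$, so $\int fp=1$. By \eqref{eq:log},
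\[
(\mu_0\otimes\ell)(au)=\tau(a)\,\mu_0(af)=\mu_0(f)+\log\abs{a_1/a_2}.
\]
Differentiating along $A$ gives $(\mu_0\otimes\ell)(\alpha(A))=2[\BK:\BR]$.
\end{proof}

\subsection{A cocycle on the unipotent radical}

Let $T$ be the diagonal torus of $G$. Then $Q\cap H=T(U\cap H)$ is a Borel subgroup of $H$. Put $m=\dim(\fu\cap\fh)$, and fix a generator $\bfe_\fu$ of $\wedge^m(\fu\cap\fh)$. From now on $M=\otimes_{i\in\CI}M_i$, which is an irreducible representation of $L_\infty$.

\begin{lemma}\label{lem:kostant}
The $L_\infty$-module $M$ embeds in the space of $\fu$-cocycles $\kappa:\wedge^m\fu\to F^\vee$ in such a way that the functional $\ell(\kappa)=\lambda_j(\kappa(\bfe_\fu))$ is nonzero on $M$.
\end{lemma}

\begin{proof}
At each $\iota$, the algebra $\fu$ is $\bigoplus_{r<s}\Hom(P_s,P_r)$. Decompose it as $\fu^+\oplus\fu^-$, where
\[
\fu^+=\bigoplus_{\iota,\,r<s}\Hom(P_s,\BC b_r)=\fu\cap\fb,\qquad\fu^-=\bigoplus_{\iota,\,r<s}\Hom(P_s,\BC b_{r'}).
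\]
Conjugation by $J$ interchanges $\fu^+$ and $\fu^-$. Its fixed space $\fu\cap\fh$ is therefore a complement to $\fu^+$. So there is a unique cochain $\kappa_0$ that factors through the line $\wedge^m(\fu/\fu^+)$ and sends $\bfe_\fu$ to $\bfv$. The subalgebra $\fu^+$ annihilates both this line and $\bfv$. Hence $\kappa_0$ is a relative cochain of top degree for the pair $(\fu,\fu^+)$, and so it is a cocycle.

The Borel subalgebra $\fb\cap\fl$ of $\fl$ preserves $\fu^+$ and $\BC\bfv$. Thus $\kappa_0$ is a highest weight vector in a finite dimensional algebraic representation of $L_\infty$, and it generates an irreducible module of cocycles. At the pair $(b_r,b_{r'})$, the weight of $\bfv$ is $(-\nu_{r'}^\iota,-\nu_r^\iota)$, and that of $(\wedge^m\fu^-)^*$ is $(r-1,\,r-1-2(n-r))$. Their sum is \eqref{eq:Mweight}, so the module is $M$. Finally, $\ell(\kappa_0)=\lambda_j(\bfv)=1$.
\end{proof}

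The torus $T_\infty$ acts on $\bfe_\fu$ by the character
\[
\rho(a)=\prod_\iota\prod_{r=1}^n\iota(a_ra_{r'})^{n+1-2r}=\abs{\rho(a)}\,\sgn(\det a)^{n-1},
\]
and $\abs\rho$ is the modulus character of $Q_\infty\cap H_\infty$. The definition of $\ell$ gives $\ell\circ a=\xi_j(a)\rho(a)^{-1}\ell$. The weights of $M$ have multiplicity one, so $\ell=\otimes_i\ell_i$ for weight functionals $\ell_i$ on $M_i$. Apply Lemma \ref{lem:GL2} to each $\ell_i$ to obtain $\mu_{i,t}$ and $\alpha_i$. The functional $\mu_t=\otimes_i\mu_{i,t}$ on $\St$ satisfies
\begin{equation}\label{eq:mu}
\mu_t\circ a=\rho(a)\,\xi_j(a)^{-1}\abs{\theta(a)}^{-t}\mu_t,\qquad a\in T_\infty.
\end{equation}

\subsection{Inducing the cocycle}

The characters of $\fl$ that vanish on $\fl\cap\fk$ form a space of dimension $\abs\CI-1$. Let $\alpha'$ be the exterior product of a basis of this space. The cup product
\[
\alpha=\alpha'\wedge\bigwedge_{i\in\CI}\alpha_i
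\]
is an $(\fl,K\cap L_\infty)$-cocycle of degree $2\abs\CI-1$ with values in $\St\otimes M$.

The space $\ft/(\ft\cap\fk)$ has a basis consisting of the copies $A_i$ of $A$ in the factors of $\fl$ and of $\abs\CI-1$ central elements of $\fl$. Let $\bfe_\ft$ be their exterior product. Characters of $\fl$ vanish on the $A_i$, and $\alpha_i$ vanishes on every basis element other than $A_i$. So $\alpha(\bfe_\ft)$ is a nonzero multiple of $\otimes_i\alpha_i(A_i)$, and Lemma \ref{lem:GL2} gives $(\mu_0\otimes\ell)(\alpha(\bfe_\ft))\neq0$.

By the Iwasawa decomposition, $\fh/\fc=\ft/(\ft\cap\fk)\oplus(\fu\cap\fh)$. Hence $d=2\abs\CI-1+m$, and $\bfe$ is a nonzero multiple of $\bfe_\ft\wedge\bfe_\fu$. Regard $M$ as a space of cocycles by Lemma \ref{lem:kostant}. Define a $(\fq,K\cap L_\infty)$-cochain $\beta$ of degree $d$ with values in $\St\otimes F^\vee$ by
\[
\beta(x\wedge y)=\alpha(x)(y),\qquad x\in\wedge^{d-m}\fl,\ y\in\wedge^m\fu,
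\]
and by zero in the other bidegrees. The differential of $\beta$ has two components. The first is the $\fl$-differential of $\alpha$. Since $\fu$ acts trivially on $\St$, the second is, up to sign, the $\fu$-differential applied to the factor $M$. Both vanish, so $\beta$ is a cocycle. By the definition of $\ell$,
\begin{equation}\label{eq:beta}
(\mu_0\otimes\lambda_j)(\beta(\bfe))\in\BC^\times\cdot(\mu_0\otimes\ell)(\alpha(\bfe_\ft))=\BC^\times.
\end{equation}

Put $\pi=\Ind_{Q_\infty}^{G_\infty}\St$, and let $\mathrm{ev}:\pi\to\St$ be evaluation at the identity. We have $G_\infty=Q_\infty K$ and $K\cap Q_\infty=K\cap L_\infty$. By Frobenius reciprocity, $\phi\mapsto(\mathrm{ev}\otimes1)\circ\phi|_\fq$ is a bijection from the $(\fg,K)$-cochains with values in $\pi\otimes F^\vee$ to the $(\fq,K\cap L_\infty)$-cochains with values in $\St\otimes F^\vee$. It commutes with the differentials, because $\mathrm{ev}$ is $Q_\infty$-equivariant. (This is Shapiro's lemma.) Let $\phi$ be the cocycle that corresponds to $\beta$.

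\subsection{Inducing the functional}

Let $f\in\pi$. By \eqref{eq:mu}, the function
\[
h\mapsto\sgn(\det h)^{n-1}\,\xi_j(h)\,\abs{\theta(h)}^t\,\mu_t(f(h))
\]
on $H_\infty$ transforms on the left by the modulus character of $Q_\infty\cap H_\infty$. It is thus a density on the flag manifold of $H_\infty$, on which $C^1$ acts transitively. Its integral is
\[
\Lambda_t(f)=\int_{C^1}\xi_j(c)\,\mu_t(f(c))\,dc,
\]
and it depends continuously on $t$. Since the integral of a density is invariant under translation,
\begin{equation}\label{eq:Lambda}
\Lambda_t\in\Hom_{H_\infty}\big(\pi\otimes\sgn^{n-1},\ \xi_j^{-1}\abs\theta^{-t}\big).
\end{equation}
Now $\xi_j(c)\lambda_j=\lambda_j\circ c$, and $C^1$ fixes $\phi(\bfe)$. Together with \eqref{eq:beta}, this gives
\begin{equation}\label{eq:nonzero}
(\Lambda_0\otimes\lambda_j)(\phi(\bfe))=\int_{C^1}\big((\mu_0\circ\mathrm{ev})\otimes\lambda_j\big)(c\,\phi(\bfe))\,dc=(\mu_0\otimes\lambda_j)(\beta(\bfe))\neq0.
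\end{equation}

\subsection{Comparison with the Friedberg--Jacquet integral}

All quadratic twists of $\Pi_\infty$ are isomorphic. So by \eqref{eq:induced} we may identify $\pi\otimes\sgn^{n-1}$ with $\Pi_\infty\otimes\epsilon$. These twists do not change the action of $(\fg,K)$, and $\phi$ now defines a class in $\CH$.

By \eqref{eq:xi}, the functional $\Psi_t=Z^\circ(\,\cdot\,,\frac12+j+t,\epsilon\,\sgn^j)$ also belongs to the space in \eqref{eq:Lambda}. Both $\Psi_t$ and $\Lambda_t$ are tensor products over the archimedean places. Apply Proposition \ref{prop:unique}(2) at each of these places. For all $t\in(-1,1)$ outside a countable set, we obtain
\[
\Psi_t(f)\,\Lambda_t(f')=\Psi_t(f')\,\Lambda_t(f)\qquad\text{for all }f,f'\in\Pi_\infty.
\]
By continuity this also holds at $t=0$. The functional $\Psi_0=Z_{\epsilon,j}^\circ$ is nonzero by Proposition \ref{prop:FJ}(2), so $\Lambda_0=c\,Z_{\epsilon,j}^\circ$ for some $c\in\BC$. Then \eqref{eq:nonzero} says that $c\,\CP_{\epsilon,j}([\phi])\neq0$. This proves Theorem \ref{thm:nv} and completes the proof of Theorem \ref{thm:main}. \qed

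\end{document}
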